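\documentclass[10pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath, amsthm, amssymb, esint}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\vol}{Vol}
\newcommand{\dvol}{\mathrm{dvol}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\tM}{\widetilde M}

\title[Fundamental Groups without Almost Splitting]{Fundamental Groups and the Bakry-Emery Ricci Tensor without Almost Splitting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give short proofs of Jaramillo's two theorems on fundamental groups of smooth metric measure spaces with bounded potential and bounded diameter. First, almost nonnegative Bakry-Emery Ricci curvature and a lower volume bound force the fundamental group to be almost abelian. Second, a lower curvature bound gives a uniform bound on the number of generators. The proofs use no splitting theorem and no Gromov-Hausdorff convergence. The bound we obtain on the number of generators is exponential in the dimension.
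\end{abstract}

\maketitle

\section{Introduction}

Let $(M^n,g)$ be a complete connected Riemannian manifold and let $f:M\to\R$ be smooth. On the smooth metric measure space $(M^n,g,e^{-f}\dvol_g)$, the roles of the Ricci tensor and the Laplacian are played by the Bakry-Emery Ricci tensor and the $f$-Laplacian,
$$\Ric_f=\Ric+\Hess f,\qquad \Delta_f=\Delta-\langle\nabla f,\nabla\,\cdot\,\rangle .$$
Guofang Wei and Will Wylie \cite{WW} proved mean curvature and volume comparison theorems for these spaces when $f$ is bounded. Building on their work, Maree Jaramillo proved two theorems on the fundamental group \cite[Theorems 1.3 and 1.4]{Jar}. The purpose of this paper is to give simpler proofs of both.

For constant $f$, the first theorem is due to Gabjin Yun \cite{Yun}, who sharpened a polynomial growth theorem of Wei \cite{Wei}. Vitali Kapovitch and John Lott \cite{KL} later gave another proof of that case.

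\begin{thm}\label{AlmostAbelian}
Given $n$ and $D,k,v>0$, there is $\epsilon=\epsilon(n,D,k,v)>0$ with the following property. If $(M^n,g,e^{-f}\dvol_g)$ satisfies
\begin{equation}\label{hyp}
|f|\le k,\qquad \Ric_f\ge-\epsilon,\qquad \diam M\le D,\qquad \vol_f(M)=\int_M e^{-f}\dvol_g\ge v,
\end{equation}
then $\pi_1(M)$ has an abelian subgroup of finite index.
\end{thm}

For constant $f$, the second theorem is due to Kapovitch and Burkhard Wilking \cite[Theorem 3]{KW}. In \cite{KW} and \cite{Jar} the bound comes from an argument by contradiction and is not explicit. We prove it in the following stronger form.

\begin{thm}\label{UnifBound}
There is an absolute constant $c$ with the following property. If $(M^n,g,e^{-f}\dvol_g)$ satisfies $|f|\le k$, $\Ric_f\ge-(n-1)$ and $\diam M\le D$, then $\pi_1(M)$ can be generated by at most $c^{(n+4k)(1+D)}$ elements.
\end{thm}

When $\Ric\ge0$, Guoyi Xu \cite{Xu} made the argument of Kapovitch and Wilking effective and obtained the bound $n^{n^{20n}}$. Mikhail Gromov \cite{Gro78} obtained an exponential bound under a lower bound on sectional curvature. We have not found such a bound for Ricci curvature in the literature, even for constant $f$.

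All of the earlier proofs of Theorems \ref{AlmostAbelian} and \ref{UnifBound} just cited, with or without a potential, rest on the almost splitting theory of Jeff Cheeger and Tobias Colding \cite{CC}. Jaramillo extends the Almost Splitting Theorem to bounded $f$, by way of a gradient estimate, an excess estimate, a Hessian estimate for harmonic replacements and a quantitative Pythagorean theorem. She then studies equivariant limits of universal covers as in \cite{FY}. Her proof of the second theorem also needs a product lemma and an induction on the dimension of tangent cones. We neither use nor reprove these results, and we do not treat the local variant of the generator bound in \cite[Section 5]{Jar}.

Our proofs use only two analytic tools. The heat flow replaces a Lipschitz function by one whose Hessian is controlled in $L^2$, and the Segment Inequality transfers this control to most geodesics. A function that is nearly affine along a geodesic, and has nearly equal values at its ends, is nearly constant along it. In Theorem \ref{AlmostAbelian}, this prevents a geodesic representing a large commutator from enclosing the area that a nonabelian nilpotent group requires. In Theorem \ref{UnifBound}, it shows that functions built at large scales are nearly constant along a much shorter generating loop. The distance to the base point is far from constant along that loop. Each new scale of generators therefore produces a gradient vector at a definite distance from all the earlier ones, and a ball in $\R^n$ has room for only exponentially many such vectors.

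Several of the ideas come from earlier work. The use of integral Hessian bounds along most geodesics is due to Colding \cite{Col} and Cheeger-Colding \cite{CC}. The gradient bound for the heat flow is that of Bakry and Emery \cite{BE}, and Colding and Naber \cite{CN} used this flow to smooth distance functions. The packing argument is modeled on Gromov's short basis argument \cite{Gro78}, and our estimate at the midpoint of a loop is a version of Christina Sormani's Halfway Lemma \cite{Sor}. Moving the base point so that a maximal function is small, and gaining one function at each stage, is the scheme of \cite{KW} and \cite{Xu}. What is new is that the gradients only have to be separated. They need not be almost orthonormal, so nothing has to split. Finally, for open manifolds, Jiayin Pan \cite{Pan} has related almost abelian fundamental groups to geodesic loops that do not wander far.

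\vspace{2mm}
\noindent{\bf Remark} The proof of Theorem \ref{UnifBound} quotes only the comparison theorems of \cite{WW} and the Bochner formula. The proof of Theorem \ref{AlmostAbelian}, like those in \cite{Yun} and \cite{Jar}, uses Gromov's polynomial growth theorem to reduce to a nilpotent group. The passage from nilpotent to abelian, for which those papers need the splitting theory, is proved here directly.
\vspace{2mm}

Section 2 contains the two analytic tools. Section 3 gives the polynomial growth argument, and Section 4 proves Theorem \ref{AlmostAbelian}. Section 5, which depends only on Section 2, proves Theorem \ref{UnifBound}.

\section{The Segment Inequality and Heat Flow for Smooth Metric Measure Spaces}

Both theorems are trivial for $n=1$. From now on $M$ is closed, $n\ge2$, $|f|\le k$, and $\Ric_f\ge-K$ with $0<K\le n-1$. We lift $g$ and $f$ to the universal cover $\tM$, on which $\Gamma=\pi_1(M)$ acts, and identify functions on $M$ with $\Gamma$-invariant functions on $\tM$. All balls lie in $\tM$. Integrals and averages $\fint$ are taken with respect to $\mu=e^{-f}\dvol_g$. We put $N=n+4k$ and write $C_R$ for constants of the form $c^{N(1+R)}$, where $c$ is absolute and may change from line to line.

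The comparison theorems \cite[Theorems 1.1(b) and 1.2(b)]{WW} state the following. If $r$ is the distance from a point of $M$ or $\tM$, then
\begin{equation}\label{Lap}
\Delta_f r\le (N-1)\coth r
\end{equation}
away from the cut locus, and hence, as usual, in the sense of distributions. In polar coordinates, the density $\mathcal A_f$ of $\mu$ therefore has $\mathcal A_f(r)/\sinh^{N-1}r$ nonincreasing along minimal geodesics. Moreover, for $0<r\le R$,
\begin{equation}\label{Vol}
\frac{\mu(B(x,R))}{\mu(B(x,r))}\le\frac{\int_0^R\sinh^{N-1}t\,dt}{\int_0^r\sinh^{N-1}t\,dt}\le\Big(\frac Rr\Big)^Ne^{NR}.
\end{equation}

Let $\sigma_{xy}:[0,1]\to\tM$ be the minimal geodesic from $x$ to $y$, which is unique for every $x$ and almost every $y$. We need the following form of \cite[Theorem 2.11]{CC}.

\begin{prop}\label{Segment}{\bf (Segment Inequality)}
Let $h\ge0$ be a Borel function on $\tM$ and let $0<s\le R$. Then
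\begin{align}
\int_{B(x,s)}h(\sigma_{xy}(t))\,d\mu(y)&\le C_R\int_{B(x,s)}h &&\text{for } x\in\tM,\ \tfrac12\le t\le1,\label{Seg1}\\
\int_{\tM}\fint_{B(x,s)}h(\sigma_{xy}(t))\,d\mu(y)\,d\mu(x)&\le C_R\int_{\tM}h &&\text{for } 0\le t\le1.\label{Seg2}
\end{align}
\end{prop}

\begin{proof}
For $t\ge\frac12$ we have $\mathcal A_f(r)\le(2\cosh\frac r2)^{N-1}\mathcal A_f(tr)$ up to the cut locus of $x$. Substituting $r'=tr$ in polar coordinates gives \eqref{Seg1}.

Put $V(x)=\mu(B(x,s))$. By \eqref{Vol}, $V(y)\le C_RV(x)$ whenever $d(x,y)<s$. For $t\ge\frac12$, \eqref{Seg1} thus bounds the left side of \eqref{Seg2} by
$$C_R\iint_{d(x,y)<s}\frac{h(y)}{V(y)}\,d\mu(x)\,d\mu(y)=C_R\int_{\tM} h.$$
For $t<\frac12$, replace the factor $1/V(x)$ in \eqref{Seg2} by $C_R/V(y)$, write $\sigma_{xy}(t)=\sigma_{yx}(1-t)$, and exchange $x$ and $y$.
\end{proof}

The second tool needs only Lipschitz cutoff functions. This is why no elliptic gradient estimate appears.

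\begin{prop}\label{Smooth}{\bf (Heat Flow Smoothing)}
Let $u:\tM\to\R$ be smooth, with $|\nabla u|\le1$ and $du$ invariant under $\Gamma$. Let $0<\tau\le\frac1{2K}$. Then there is a smooth function $w$ such that $w-u$ is $\Gamma$-invariant, $|\nabla w|\le2$, and
\begin{equation}\label{Hess}
\int\phi^2|\Hess w|^2\le16\int\Big(\frac{\phi^2}\tau+|\nabla\phi|^2\Big)
\end{equation}
for every compactly supported Lipschitz function $\phi$ on $M$ or on $\tM$. If $u$ is itself $\Gamma$-invariant and $N\tau\le1$, then also $|w-u|\le2\sqrt{N\tau}$.
\end{prop}

\begin{proof}
Let $P_t=e^{t\Delta_f}$ be the heat semigroup of $M$. Since $\Delta_fu$ is a function on $M$, we may set
$$u_t=u+\int_0^tP_s(\Delta_fu)\,ds,\qquad w=\frac1\tau\int_0^\tau u_t\,dt.$$
Then $\partial_tu_t=\Delta_fu_t$, and $q=|\nabla u_t|^2$ is a function on $M$. The Bochner formula gives
\begin{equation}\label{Bochner}
(\Delta_f-\partial_t)q=2|\Hess u_t|^2+2\Ric_f(\nabla u_t,\nabla u_t)\ge2|\Hess u_t|^2-2Kq.
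\end{equation}
By the maximum principle, $q\le e^{2Kt}\le4$ for $t\le\tau$. Hence $|\nabla w|\le2$ and $|\nabla q|\le4|\Hess u_t|$, so that
$$\int\phi^2\Delta_fq=-2\int\phi\langle\nabla\phi,\nabla q\rangle\le\int\phi^2|\Hess u_t|^2+16\int|\nabla\phi|^2.$$
Multiplying \eqref{Bochner} by $\phi^2$ and integrating, we obtain
$$\int\phi^2|\Hess u_t|^2\le-\frac d{dt}\int\phi^2q+8K\int\phi^2+16\int|\nabla\phi|^2.$$
Average over $t\in[0,\tau]$. Since $q\le1$ at $t=0$ and $8K\le4/\tau$, Jensen's inequality gives \eqref{Hess}.

If $u$ is invariant, then $u_t=P_tu$. Let $r$ be the distance from a point $x$ in $M$. By \eqref{Lap}, $\Delta_f\cosh r\le N\cosh r$ in the sense of distributions, so $P_t(\cosh r)(x)\le e^{Nt}$. For $Nt\le1$ it follows that
$$|u_t(x)-u(x)|^2\le P_t(r^2)(x)\le2(e^{Nt}-1)\le4Nt,$$
which gives the last assertion.
\end{proof}

\section{Growth of the Fundamental Group}

This section follows the arguments of Michael Anderson \cite{And} and Wei \cite{Wei}, as does \cite[Section 3]{Jar}. They require an absolute volume bound. For $\Ric_f\ge0$, a bound of the following kind is due to Ning Yang \cite{Yang}.

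\begin{prop}\label{AbsVol}
If $\Ric_f\ge-\epsilon$ with $\epsilon\ge0$, and $|f|\le k$, then $\mu(B(p,R))\le\omega_nR^ne^{3k+\epsilon R^2/6}$, where $\omega_n$ is the volume of the unit ball in $\R^n$.
\end{prop}

\begin{proof}
Along a unit speed minimal geodesic from $p$, write the Riemannian volume density as $r^{n-1}e^{\lambda(r)}$, with $\lambda(0)=0$. The Riccati inequality for the mean curvature $\frac{n-1}r+\lambda'$ gives
$$\lambda''+\frac2r\lambda'\le-\Ric(\partial_r,\partial_r)\le f''+\epsilon,$$
that is, $(r\lambda)''\le r(f''+\epsilon)$. Integrating twice, and then by parts, we find
$$r\lambda(r)\le\int_0^r(r-t)\,t\,(f''(t)+\epsilon)\,dt=rf(r)+rf(0)-2\int_0^rf(t)\,dt+\frac{\epsilon r^3}6.$$
Thus $\mathcal A_f=r^{n-1}e^{\lambda-f}\le r^{n-1}e^{3k+\epsilon r^2/6}$, and the claim follows by integration.
\end{proof}

\begin{prop}\label{Growth}
Suppose that the spaces $M_i$ satisfy \eqref{hyp} with fixed $n,D,k,v$ and with $\epsilon=\epsilon_i\to0$. Choose $p_i\in\tM_i$ and let $S_i=\{\gamma\in\pi_1(M_i):d(p_i,\gamma p_i)<4D\}$. Along a subsequence, all the pairs $(\pi_1(M_i),S_i)$ are isomorphic to one pair $(\Gamma,S)$, where $S$ is a finite generating set and $\Gamma$ has polynomial growth.
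\end{prop}

\begin{proof}
The Dirichlet domain at $p_i$ has measure at least $v$ and lies within distance $D$ of $p_i$. Counting its translates with Proposition \ref{AbsVol} gives
\begin{equation}\label{Count}
\#\{\gamma:d(p_i,\gamma p_i)<R\}\le v^{-1}\omega_n(R+D)^ne^{3k+\epsilon_i(R+D)^2/6}.
\end{equation}
In particular, $\#S_i$ is bounded.

Recall the following standard fact \cite[Theorem I.8.10]{BH}. If a group acts on a simply connected manifold, and the translates of a connected open set $U$ cover the manifold, then the group is presented by the generators $\{\gamma:\gamma U\cap U\ne\emptyset\}$ and the relations $\gamma_1\gamma_2=\gamma_3$ that hold among them. For $U=B(p_i,2D)$ the generating set is $S_i$. Only finitely many presentations can therefore occur, and we pass to a subsequence along which the presentation is constant.

A word of length at most $m\ge1$ in $S$ moves each $p_i$ by less than $4Dm$. Letting $i\to\infty$ in \eqref{Count}, we see that such words represent at most $v^{-1}\omega_ne^{3k}(4m+1)^nD^n$ elements.
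\end{proof}

\section{Proof of Theorem \ref{AlmostAbelian}}

We use three classical facts about finitely generated groups. A group of polynomial growth has a nilpotent subgroup of finite index \cite{Gro81}. A nilpotent group has a torsion free subgroup of finite index. A torsion free nilpotent group is a cocompact lattice in a simply connected nilpotent Lie group, by Malcev's theorem. For the last two facts, see \cite[Chapters II and IV]{Rag}.

\begin{proof}[Proof of Theorem \ref{AlmostAbelian}]
Suppose there are counterexamples $M_i$ with $0<\epsilon_i\le n-1$ and $\epsilon_i\to0$. By Proposition \ref{Growth}, we may assume they have a common fundamental group of polynomial growth. This group has a torsion free nilpotent subgroup of some finite index $l$, and that subgroup is not abelian. The corresponding covers of the $M_i$ satisfy \eqref{hyp} with $2lD$ in place of $D$. We pass to these covers, rename the diameter bound $D$, and apply Proposition \ref{Growth} again.

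We now have a fixed pair $(\Gamma,S)$ in which $\Gamma$ is torsion free, nilpotent and nonabelian. We write $p$ for $p_i$. In this proof, $C$ denotes constants that depend neither on $i$ nor on the integer $m\ge1$ introduced below.

\vspace{2mm}
\noindent{\bf Step 1} Commutators enclose quadratic area.
\vspace{2mm}

Let $\mathfrak g$ be the Lie algebra given by Malcev's theorem, and fix a Euclidean norm on $V=\mathfrak g/[\mathfrak g,\mathfrak g]$. The map $a(\gamma)=\log\gamma+[\mathfrak g,\mathfrak g]$ is a homomorphism $\Gamma\to V$, and its image spans $V$ by cocompactness. Since $\mathfrak g$ is nilpotent and nonabelian, some linear functional $\xi$ vanishes on $[\mathfrak g,[\mathfrak g,\mathfrak g]]$ but not on $[\mathfrak g,\mathfrak g]$. Then $\frac12\xi([X,Y])$ descends to a nonzero alternating form $\Omega$ on $V$. By the Baker-Campbell-Hausdorff formula, $z(\gamma)=\xi(\log\gamma)$ satisfies
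\begin{equation}\label{Cocycle}
z(\gamma\gamma')=z(\gamma)+z(\gamma')+\Omega(a(\gamma),a(\gamma')).
\end{equation}
After rescaling $\xi$, we can choose $\alpha,\beta\in\Gamma$ with $\Omega(a(\alpha),a(\beta))=\frac12$. The commutator $\gamma_m=\alpha^m\beta^m\alpha^{-m}\beta^{-m}$ has word length at most $Cm$ in $S$. With \eqref{Cocycle}, this gives
$$a(\gamma_m)=0,\qquad z(\gamma_m)=m^2,\qquad d(p,\gamma_mp)\le Cm.$$

\vspace{2mm}
\noindent{\bf Step 2} There is a smooth map $w:\tM_i\to V$ with
\begin{equation}\label{Equiv}
w(p)=0,\qquad w(\gamma x)=w(x)+a(\gamma),\qquad|dw|\le C,\qquad\fint_{M_i}|\Hess w|^2\le C\epsilon_i.
\end{equation}

Choose a smooth $\psi:\tM_i\to[0,1]$ that equals $1$ on $\overline{B(p,D)}$, is supported in $B(p,2D)$, and has $|\nabla\psi|\le2/D$. Set
$$u(x)=\frac{\sum_{\gamma\in\Gamma}\psi(\gamma^{-1}x)\,a(\gamma)}{\sum_{\gamma\in\Gamma}\psi(\gamma^{-1}x)}.$$
The denominator is at least $1$, and $u(\gamma x)=u(x)+a(\gamma)$. On $B(p,2D)$ only elements of $S$ contribute, so $|du|\le C$ there, and hence everywhere. Apply Proposition \ref{Smooth} to the components of $u/C$, with $K=\epsilon_i$, $\tau=1/(2\epsilon_i)$ and $\phi=1$ on $M_i$. Multiplying the result by $C$ and subtracting its value at $p$ gives \eqref{Equiv}.

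\vspace{2mm}
\noindent{\bf Step 3} A typical geodesic representing $\gamma_m$ encloses only linear area.
\vspace{2mm}

Fix $m$, and choose $R\le Cm$, independent of $i$, with $R\ge d(p,\gamma_mp)+2D$. Let $h$ equal $|\Hess w|$ on $B(p,2R)$ and $0$ elsewhere. The translates of the Dirichlet domain that meet $B(p,2R)$ lie in $B(p,3R)$, so \eqref{Equiv} gives
$$\int h\le C\sqrt{\epsilon_i}\,\mu(B(p,3R)).$$
For $x\in B(p,D)$ we have $B(\gamma_mp,D)\subset B(x,R)\subset B(p,2R)$. Hence \eqref{Seg2}, with $s=R$, and \eqref{Vol} show that
$$\fint_{B(p,D)}\fint_{B(\gamma_mp,D)}\int_0^1|\Hess w|(\sigma_{xy}(t))\,dt\,d\mu(y)\,d\mu(x)\longrightarrow0\qquad\text{as }i\to\infty.$$
For large $i$, some minimal geodesic $\sigma$ from $B(p,D)$ to $B(\gamma_mp,D)$ therefore satisfies $\int_0^1|(w\circ\sigma)''|\,dt\le1$. Then $w\circ\sigma$ stays within distance $1$ of the affine path with the same endpoints. These endpoints have norm at most $C$, because $w(p)=w(\gamma_mp)=0$. Thus $|w|\le C$ on all of $\sigma$, with $C$ independent of $m$.

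Divide $\sigma$ into arcs of length at most $D$ by points $x_0,\dots,x_L$, where $1\le L\le Cm$. Choose $\delta_j\in\Gamma$ with $d(x_j,\delta_jp)\le D$, taking $\delta_0=1$ and $\delta_L=\gamma_m$. Then $s_j=\delta_j^{-1}\delta_{j+1}$ lies in the finite set $S$, and $|a(\delta_j)|=|w(\delta_jp)|\le C$. By \eqref{Cocycle},
$$m^2=z(\gamma_m)=\sum_{j=0}^{L-1}\big(z(s_j)+\Omega(a(\delta_j),a(s_j))\big)\le Cm.$$
This is false for large $m$.
\end{proof}

\section{Counting generators of the fundamental group}

In this section $K=n-1$, and $C$ denotes constants of the form $c^N$ with $c$ absolute. Let $\Gamma(x,r)$ be the subgroup generated by $\{\gamma:d(x,\gamma x)\le r\}$. We begin with the usual count of generators between two scales.

\begin{lem}\label{Scales}
For $0<r<R$, the group $\Gamma(x,R)$ is generated by $\Gamma(x,r)$ and at most $(4R/r)^Ne^{2NR}$ further elements.
\end{lem}

\begin{proof}
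From each left coset of $\Gamma(x,r)$ that contains an element $\gamma$ with $d(x,\gamma x)\le R$, choose one such element. The corresponding balls $B(\gamma x,r/2)$ are disjoint, have equal measure, and lie in $B(x,2R)$. Now apply \eqref{Vol}.
\end{proof}

It remains to bound the number of scales at which new generators appear. To control a function $h\ge0$ on all small balls and most short geodesics at a point, define
$$Q_sh(x)=s\fint_{B(x,s)}\Big(h(y)+\int_0^1h(\sigma_{xy}(t))\,dt\Big)d\mu(y),\qquad Q^*_rh=\sup_{0<s\le3r}Q_sh.$$
Let $r\le1$. By \eqref{Vol}, $Q_r^*h\le C\sum_{i\ge0}Q_{3r/2^i}h$. Applying \eqref{Seg2} to each term and summing the geometric series, we obtain
\begin{equation}\label{Max}
\int_{\tM}Q^*_rh\le Cr\int_{\tM}h.
\end{equation}

Fix the constants
$$J=34^n,\qquad\eta=\frac1{8J},\qquad C_0=(300e^3)^N,\qquad\kappa=\frac\eta{2C_0}.$$
By \eqref{Vol}, $\mu(B(x,3\rho))\le C_0\,\mu(B(x,\rho/100))$ for $\rho\le1$. We say that a pair $(x,r)\in\tM\times(0,1]$ \emph{has level $j$} if there are smooth $\Gamma$-invariant functions $w_1,\dots,w_j$, with $|\nabla w_i|\le2$ everywhere, such that
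\begin{gather}
|\nabla w_i(x)-\nabla w_l(x)|\ge\tfrac14-j\eta\quad\text{for }i\ne l,\label{Sep}\\
Q_r^*H(x)\le\kappa,\quad\text{where }H=\sum_{i=1}^j|\Hess w_i|.\label{Good}
\end{gather}
Every pair has level $0$. No pair has level $J$, since a ball of radius $2$ in $\R^n$ contains at most $33^n$ points at mutual distance at least $\frac18$.

\begin{lem}\label{Key}
There is $\theta=\theta(n,k)\in(0,\frac13]$, with $\theta^{-1}\le C$, such that the following holds. If $(x,r)$ has level $j<J$ and $\Gamma(x,r)$ is nontrivial, then there are $x'\in\tM$ and $\rho\in(0,r]$ such that $(x',\theta\rho)$ has level $j+1$ and $\Gamma(x,r)\subset\Gamma(x',5\rho)$.
\end{lem}

\begin{proof}
The action is free and discrete, so there is a least $\rho\in(0,r]$ with $\Gamma(x,\rho)=\Gamma(x,r)$. By minimality, some $\gamma$ with $d(x,\gamma x)=\rho$ is not a product of elements that move $x$ by less than $\rho$.

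\vspace{2mm}
\noindent{\bf Step 1} We construct $w_{j+1}$ by smoothing the distance to the orbit $\Gamma x$.
\vspace{2mm}

Approximate the $1$-Lipschitz function $d(\cdot,\Gamma x)$ on $M$ to within $\rho/200$ by a smooth function $u$ with $|\nabla u|\le1$. Proposition \ref{Smooth}, with $\tau=\rho^2/(400^2N)$, gives an invariant function $w=w_{j+1}$ with
\begin{equation}\label{Close}
|\nabla w|\le2,\qquad|w-d(\cdot,\Gamma x)|\le\rho/100.
\end{equation}
In \eqref{Hess}, take $\phi=1$ on $B(x,3\rho)$ and $\phi=0$ outside $B(x,4\rho)$, with $|\nabla\phi|\le1/\rho$. By \eqref{Vol} and the Cauchy-Schwarz inequality, the average of $|\Hess w|$ over $B(x,3\rho)$ is at most $C/\rho$. Also $Q_{3\rho}H(x)\le\kappa\le1$ by \eqref{Good}. So $H'=H+|\Hess w|$ satisfies
\begin{equation}\label{Hprime}
\fint_{B(x,3\rho)}H'\le\frac C\rho.
\end{equation}

\vspace{2mm}
\noindent{\bf Step 2} Let $E$ be the set of points of $B(x,2\rho)$ at which $\nabla w_1,\dots,\nabla w_{j+1}$ are at mutual distance at least $\frac14-(j+1)\eta$. Then
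\begin{equation}\label{Elarge}
\mu(B(x,3\rho))\le C\mu(E).
\end{equation}

For $y\in B(\gamma x,\rho/100)$, the length of $\sigma_{xy}$ lies between $0.99\rho$ and $1.01\rho$. The average over these $y$ of the arclength integral $\int_{\sigma_{xy}}H\,ds$ is at most $C_0Q_{3\rho}H(x)\le\eta/2$. Hence the set
$$Y=\Big\{y\in B(\gamma x,\rho/100):\int_{\sigma_{xy}}H\,ds\le\eta\Big\}$$
fills at least half of that ball, and $\mu(B(x,3\rho))\le2C_0\mu(Y)$. Fix $y\in Y$, and let $T$ be the unit tangent vector of $\sigma=\sigma_{xy}$.

Consider first the old functions. For distinct $i,l\le j$, the quantity $|\nabla w_i-\nabla w_l|$ varies by at most $\eta$ along $\sigma$. By \eqref{Sep}, it is at least $\frac14-(j+1)\eta$ on all of $\sigma$. Moreover, invariance gives
$$|w_i(y)-w_i(x)|=|w_i(y)-w_i(\gamma x)|\le0.02\rho,$$
so $|\langle\nabla w_i,T\rangle|\le0.03$ at some point of $\sigma$. Since $\langle\nabla w_i,T\rangle$ also varies by at most $\eta$,
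\begin{equation}\label{Flat}
|\langle\nabla w_i,T\rangle|\le\tfrac14\quad\text{on all of }\sigma,\text{ for }i\le j.
\end{equation}

Now consider the new function. We claim that $d(\sigma(\frac12),\Gamma x)\ge0.48\rho$. Otherwise some $\beta\in\Gamma$ would satisfy
$$d(x,\beta x)<(0.505+0.48)\rho<\rho,\qquad d(\beta x,\gamma x)<(0.48+0.505+0.01)\rho<\rho,$$
and the factorization $\gamma=\beta\cdot\beta^{-1}\gamma$ would contradict the choice of $\gamma$. By \eqref{Close}, it follows that $w(\sigma(\frac12))\ge0.47\rho$, while $w(y)\le0.02\rho$. The mean of $-\langle\nabla w,T\rangle$ over the second half of $\sigma$ is therefore at least $0.45/0.505>\frac45$. As $-\langle\nabla w,T\rangle\le2$, we have $-\langle\nabla w,T\rangle\ge\frac12$ on at least one fifth of that half. At these points, \eqref{Flat} gives $|\nabla w-\nabla w_i|\ge\frac14$ for all $i\le j$.

Thus, for each $y\in Y$, the set of $t\in[\frac12,1]$ with $\sigma_{xy}(t)\in E$ has measure at least $\frac1{10}$. By \eqref{Seg1},
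$$\frac{\mu(Y)}{10}\le\int_{1/2}^1\int_{B(x,2\rho)}\mathbf 1_E(\sigma_{xy}(t))\,d\mu(y)\,dt\le C\mu(E),$$
which proves \eqref{Elarge}.

\vspace{2mm}
\noindent{\bf Step 3} We choose $x'$ in $E$.
\vspace{2mm}

For $\theta\le\frac13$, the values of $Q^*_{\theta\rho}H'$ on $E$ depend only on the restriction of $H'$ to $B(x,3\rho)$. By \eqref{Max}, \eqref{Hprime} and \eqref{Elarge},
$$\fint_EQ^*_{\theta\rho}H'\le\frac{C\theta\rho}{\mu(E)}\int_{B(x,3\rho)}H'\le C_1\theta,$$
where $C_1\ge1$ has the form $c^N$ and does not depend on $j$. Take $\theta=\kappa/C_1$. Then $Q^*_{\theta\rho}H'(x')\le\kappa$ for some $x'\in E$, and the pair $(x',\theta\rho)$ has level $j+1$. Finally, $d(x,x')<2\rho$ implies $\Gamma(x,r)=\Gamma(x,\rho)\subset\Gamma(x',5\rho)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{UnifBound}]
Start from any $x_0\in\tM$ and $r_0=1$. Repeated use of Lemma \ref{Key} produces pairs $(x_j,r_j)$ of level $j$ with
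$$\Gamma(x_j,r_j)\subset\Gamma(x_{j+1},5r_{j+1}/\theta),\qquad r_{j+1}/\theta\le1.$$
No pair has level $J$, so the process stops at some $j<J$ for which $\Gamma(x_j,r_j)$ is trivial.

Apply Lemma \ref{Scales} at $x_{j+1}$ a total of $\lceil\log_2(5/\theta)\rceil$ times, each time to two radii that are at most $5$ and have ratio at most $2$. This shows that $\Gamma(x_j,r_j)$ is contained in a group generated by $\Gamma(x_{j+1},r_{j+1})$ and at most $C$ further elements. Hence $\Gamma(x_0,1)$ is contained in a subgroup of $\Gamma$ with at most $JC$ generators.

Since $\diam M\le D$, subdividing loops into arcs of length at most $2$ gives $\Gamma=\Gamma(x_0,2D+2)$. By Lemma \ref{Scales}, $\Gamma$ is therefore generated by at most
$$JC+(8D+8)^Ne^{4N(D+1)}\le c^{N(1+D)}$$
elements, for an absolute constant $c$.
\end{proof}

\begin{thebibliography}{WW09}

\bibitem[And90]{And}
Michael T. Anderson, \emph{Short geodesics and gravitational instantons}, J. Differential Geom. \textbf{31} (1990), 265--275.

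\bibitem[BE85]{BE}
Dominique Bakry and Michel \'Emery, \emph{Diffusions hypercontractives}, S\'eminaire de probabilit\'es XIX, Lecture Notes in Math., vol. 1123, Springer, 1985, 177--206.

\bibitem[BH99]{BH}
Martin R. Bridson and Andr\'e Haefliger, \emph{Metric spaces of non-positive curvature}, Springer, 1999.

\bibitem[CC96]{CC}
Jeff Cheeger and Tobias H. Colding, \emph{Lower bounds on Ricci curvature and the almost rigidity of warped products}, Ann. of Math. \textbf{144} (1996), 189--237.

\bibitem[CN12]{CN}
Tobias H. Colding and Aaron Naber, \emph{Sharp H\"older continuity of tangent cones for spaces with a lower Ricci curvature bound and applications}, Ann. of Math. \textbf{176} (2012), 1173--1229.

\bibitem[Col97]{Col}
Tobias H. Colding, \emph{Ricci curvature and volume convergence}, Ann. of Math. \textbf{145} (1997), 477--501.

\bibitem[FY92]{FY}
Kenji Fukaya and Takao Yamaguchi, \emph{The fundamental groups of almost nonnegatively curved manifolds}, Ann. of Math. \textbf{136} (1992), 253--333.

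\bibitem[Gro78]{Gro78}
Mikhail Gromov, \emph{Almost flat manifolds}, J. Differential Geom. \textbf{13} (1978), 231--241.

\bibitem[Gro81]{Gro81}
Mikhail Gromov, \emph{Groups of polynomial growth and expanding maps}, Publ. Math. IH\'ES \textbf{53} (1981), 53--73.

\bibitem[Jar13]{Jar}
Maree Jaramillo, \emph{Fundamental groups of spaces with Bakry-Emery Ricci tensor bounded below}, arXiv:1309.6685, 2013.

\bibitem[KL16]{KL}
Vitali Kapovitch and John Lott, \emph{On noncollapsed almost Ricci-flat 4-manifolds}, arXiv:1606.09041, 2016.

\bibitem[KW11]{KW}
Vitali Kapovitch and Burkhard Wilking, \emph{Structure of fundamental groups of manifolds with Ricci curvature bounded below}, arXiv:1105.5955, 2011.

\bibitem[Pan21]{Pan}
Jiayin Pan, \emph{On the escape rate of geodesic loops in an open manifold with nonnegative Ricci curvature}, Geom. Topol. \textbf{25} (2021), 1059--1085.

\bibitem[Rag72]{Rag}
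M. S. Raghunathan, \emph{Discrete subgroups of Lie groups}, Springer, 1972.

\bibitem[Sor00]{Sor}
Christina Sormani, \emph{Nonnegative Ricci curvature, small linear diameter growth and finite generation of fundamental groups}, J. Differential Geom. \textbf{54} (2000), 547--559.

\bibitem[Wei90]{Wei}
Guofang Wei, \emph{On the fundamental groups of manifolds with almost-nonnegative Ricci curvature}, Proc. Amer. Math. Soc. \textbf{110} (1990), 197--199.

\bibitem[WW09]{WW}
Guofang Wei and William Wylie, \emph{Comparison geometry for the Bakry-Emery Ricci tensor}, J. Differential Geom. \textbf{83} (2009), 377--405.

\bibitem[Xu19]{Xu}
Guoyi Xu, \emph{Local estimate of fundamental groups}, arXiv:1905.13366, 2019.

\bibitem[Yan09]{Yang}
Ning Yang, \emph{A note on nonnegative Bakry-\'Emery Ricci curvature}, Arch. Math. (Basel) \textbf{93} (2009), 491--496.

\bibitem[Yun97]{Yun}
Gabjin Yun, \emph{A note on the fundamental groups of manifolds with almost nonnegative curvature}, Proc. Amer. Math. Soc. \textbf{125} (1997), 1517--1522.

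\end{thebibliography}

\end{document}
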